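\documentclass[twocolumn,nofootinbib,prd,aps,amsmath,amssymb]{revtex4-2}

\newcommand{\dd}{{\rm d}}
\newcommand{\KK}{{\cal K}}
\newcommand{\GG}{{\cal G}}
\newcommand{\EE}{{\cal E}}
\newcommand{\tbb}{t_{\rm bb}}
\newcommand{\dc}{\delta_{c}}
\newcommand{\eps}{\epsilon}
\newcommand{\Drho}{\delta^{(\rho)}}
\newcommand{\Das}{\delta^{(\rho)}_{\rm as}}
\newcommand{\DDth}{{\rm D}^{(\Theta)}}
\newcommand{\DDKK}{{\rm D}^{(\KK)}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On spherical and quasi--spherical dust fluctuations:\\ when perturbation theory converges to the exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The exact fluctuations of Lema\^{\i}tre--Tolman--Bondi (LTB) and Szekeres dust models are known to reduce to cosmological perturbations in the linear regime. We determine when the full perturbation series reproduces them, for arbitrary radial profile, dipole, background curvature and $\Lambda\geq0$. For growing modes in the synchronous--comoving gauge, the density series converges at an event if and only if neither the model nor its mirror image, which has the opposite curvature perturbation, has met a singularity along the given worldline. Pad\'e approximants built from the perturbative coefficients converge at every regular event, including arbitrarily deep voids, with an explicit geometric error bound. A shift of the time argument extends this reconstruction to models with decaying modes. Both results follow from an integral representation of the exact density as a function of the linear density contrast. The representation also gives optimal, cosmology independent bounds on the non--linear density, and shows that the linear collapse threshold always lies between $3/2$ and $2$.
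\end{abstract}

\maketitle

\section{Introduction.}

The growth of cosmic structure is usually computed by expanding around a Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) background, with either metric based Cosmological Perturbation Theory (CPT) \cite{MW,BCGS} or the Gauge Invariant Covariant (GIC) formalism \cite{EB}. Higher orders are added in the expectation that they bring the result closer to a solution of Einstein's equations. The LTB dust models and their non--spherical Szekeres generalization \cite{PK} allow this expectation to be tested.

Sussman, Hidalgo, Dunsby and German \cite{SHDG} described LTB models by covariant ``q--scalars'' and ``exact fluctuations'', and showed that the linearized fluctuations are CPT and GIC perturbations. This was extended to Szekeres models in \cite{SHDG2}, where the evolution equations were also matched at all orders. Related comparisons can be found in \cite{RV,DB,SMK}. A match of equations does not tell us whether the perturbation series converges, nor whether its coefficients can recover the solution when it does not.

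Convergence has mostly been studied in Newtonian Lagrangian theory. For general data there are rigorous lower bounds on the time of validity \cite{ZF,RVF}. Sharp information comes mainly from the homogeneous ``top hat''. Sahni and Shandarin \cite{SS} found that its series fails in voids. Nadkarni-Ghosh and Chernoff \cite{NC} explained this on an Einstein--de Sitter background by making the amplitude complex, and introduced the notion of a mirror model. Rampf \cite{Rampf} treated the top hat and first order departures from it, also with $\Lambda>0$, obtaining the radius of convergence by extrapolating ratios of coefficients. Pad\'e approximants and related transformations were found numerically to work well \cite{YMM,Tat,RH}. Rampf and Hahn \cite{RH} noticed that their successful approximants have no spurious roots on the void side, and left the reason as an open problem.

In this paper we replace the linear equivalence of \cite{SHDG,SHDG2} by convergence theorems that hold at finite amplitude. For LTB and Szekeres models with $\Lambda\geq0$ we obtain:
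\begin{itemize}
\item an integral representation of the exact density in terms of the linear contrast, with optimal universal bounds (Theorem~\ref{th1});
\item a necessary and sufficient condition for the growing mode density series to converge (Theorem~\ref{th2});
\item convergence of Pad\'e approximants at every regular event, with error bounds and an answer to the problem raised in \cite{RH} (Theorem~\ref{th3}).
\end{itemize}
The strategy of proving that a function preserves the upper half plane, and deducing Pad\'e convergence, goes back to work on the anharmonic oscillator \cite{LMSW}. A Stieltjes property has also been established for a different series, the Bessel solution of Kepler's equation \cite{Borghi}. Our main new ingredient is an estimate for the Friedmann equation with complex curvature.

Section~\ref{sec:models} introduces the models and Section~\ref{sec:series} their perturbation series. The representation is derived in Section~\ref{sec:rep}. Convergence of the CPT and GIC series is settled in Section~\ref{sec:conv} and resummation in Section~\ref{sec:pade}. Section~\ref{sec:sum} summarizes the results and their limits. Appendices~\ref{app:real} and~\ref{app:complex} treat the real and complex Friedmann equation, and Appendix~\ref{app:pade} proves the Pad\'e estimates.

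\section{The dust models and their exact fluctuations.}
\label{sec:models}

The quasi--spherical Szekeres models of class I have the metric \cite{PK,SB}
\begin{equation}
\dd s^2=-\dd t^2+a^2\left[\frac{(\Gamma-W)^2\dd r^2}{1-kr^2}+\frac{r^2(\dd X^2+\dd Y^2)}{\EE^2}\right],
\label{metric}
\end{equation}
where $k=k(r)$, $a=a(t,r)$, $\Gamma=1+ra'/a$ and $W=r\EE'/\EE$. Dots and primes denote derivatives in $t$ and $r$. The function $\EE(r,X,Y)$ is the usual quadratic in $X,Y$ containing three free dipole functions of $r$. LTB models have $W=0$. We assume smooth free functions and $W<1$, but $W$ need not be small.

We label shells by their mass, $M=\mu r^3$ with $\mu>0$ constant, which is possible wherever $M$ increases outwards. With $\lambda=\Lambda/3\geq0$, Einstein's equations give
\begin{equation}
\dot a^2=\frac{2\mu}{a}-k+\lambda a^2,\qquad a(\tbb(r),r)=0 .
\label{fried}
\end{equation}
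The q--scalars associated with the density $\rho$, the expansion $\Theta$ and the spatial curvature $\KK={}^3{\cal R}/6$ are
\begin{equation}
\rho_q=\frac{3\mu}{4\pi a^3},\qquad \Theta_q=\frac{3\dot a}{a},\qquad \KK_q=\frac{k}{a^2}.
\label{qs}
\end{equation}
The local exact fluctuations $\Drho=\rho/\rho_q-1$, $\DDth=\Theta-\Theta_q$ and $\DDKK=\KK-\KK_q$ are \cite{SHDG,SHDG2,SB}
\begin{gather}
\Drho=\frac1\GG-1,\quad \DDth=\frac{\dot\GG}{\GG},\quad \DDKK=\frac{r\KK_q'}{3(1-W)\GG},
\label{fluct}\\
\GG\equiv\frac{\Gamma-W}{1-W}=1+\frac{ra'}{(1-W)a}.
\label{Gdef}
\end{gather}
Collapse corresponds to $a=0$ and shell crossing to $\GG=0$. We call an event \emph{regular} if $a>0$ and $\GG>0$ along its dust worldline, from just after the big bang up to and including the event.

The background, denoted by a bar, is the FLRW model with the same $\mu$ and $\lambda$, a constant $k=\bar k$ of any sign, and $\tbb=0$. The density contrast is $\Das=\rho/\bar\rho-1$. If the background recollapses, we only consider times before it does.

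All these models are built from one function. Let $A(t,w)$ solve
\begin{equation}
\dot A^2=\frac{2\mu}{A}+w+\lambda A^2,\qquad \ddot A=-\frac{\mu}{A^2}+\lambda A,
\label{Aeq}
\end{equation}
with $A(0,w)=0$. Then $a=A(t-\tbb,-k)$ and $\bar a=A(t,\bar w)$, where $\bar w=-\bar k$. We need the following elementary facts, proved in Appendix~\ref{app:real}.

\begin{lemma}\label{lem1}
(a) For bounded complex $w$ and small $t$,
\begin{align}
A&=t^{2/3}g(wt^{2/3},t^2)\nonumber\\
&=g_0t^{2/3}\Big[1+\frac{g_0w}{10\mu}t^{2/3}+O(t^{4/3})\Big],
\label{bang}
\end{align}
where $g$ is holomorphic near $(0,0)$ and $g_0=(9\mu/2)^{1/3}$.

(b) For real $w$, the solution recollapses if and only if $w<w_E\equiv-3(\mu^2\lambda)^{1/3}$. The lifetime $T(w)$ is an analytic bijection of $(-\infty,w_E)$ onto $(0,\infty)$ with $\dd T/\dd w>0$, and
\begin{equation}
A(t,w)=A(T(w)-t,w),\qquad 0<t<T(w).
\label{reverse}
\end{equation}

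(c) For real $w$, the quantity $\partial_w\ln A$ starts from zero and increases strictly with $t$ throughout the lifetime.
\end{lemma}

We write $w_c(t)$ for the inverse of $T$. A real solution survives beyond time $t$ exactly when $w>w_c(t)$.

\section{The perturbation series to all orders.}
\label{sec:series}

Until Section~\ref{sec:decay} we consider growing modes, for which $\tbb=0$. Write $k=\bar k+\kappa(r)$ and embed the model in the family
\begin{equation}
k_\eps(r)=\bar k+\eps\,\kappa(r),
\label{family}
\end{equation}
keeping $\mu$, $\lambda$ and $\EE$ fixed. The member $\eps=0$ is the background, in non--concentric coordinates if $W\neq0$. The member $\eps=1$ is the given model, and we call $\eps=-1$ its \emph{mirror}, borrowing the term from \cite{NC}. We assume $|\kappa|r^2<1-\bar kr^2$, so that both metrics are Lorentzian.

Every member solves Einstein's equations in synchronous--comoving coordinates. Hence the Taylor coefficients in $\eps$, at fixed $(t,r,X,Y)$, solve the CPT equations of each order in that gauge. This Taylor series is what we mean by the CPT series.

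Its coefficients can be computed without knowing the exact solution. Putting $a=\bar a(1-U)$ in \eqref{Aeq} gives
\begin{equation}
\ddot U+\frac23\bar\Theta\dot U-4\pi\bar\rho\,U=\frac{4\pi\bar\rho}{3}\sum_{j\geq2}(j+1)U^j .
\label{hier}
\end{equation}
With $U=\sum_nU_n(t)(\eps\kappa)^n$, this is the usual hierarchy of spherical Lagrangian perturbation theory. By \eqref{bang}, $U_n=O(t^{2n/3})$ at early times. The homogeneous solutions behave as $t^{2/3}$ and $t^{-1}$, so this condition fixes every $U_n$ with $n\geq2$. The first order term is $U_1=D/3$, where
\begin{equation}
D(t)=3\,\partial_w\ln A(t,\bar w)>0
\end{equation}
is the linear growth factor.

Linear theory assigns two numbers to each event,
\begin{equation}
x=D\kappa,\qquad y=\frac{D\,r\kappa'}{3(1-W)} .
\label{xy}
\end{equation}
At a fixed time, which we omit from the notation, define
\begin{equation}
L(z)=-3\ln\frac{A(t,\bar w-z/D)}{\bar a},\qquad J(z)=\frac{\dd L}{\dd z},
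\label{Ldef}
\end{equation}
so that $L(0)=0$ and $J(0)=1$. Equations \eqref{qs}--\eqref{Gdef} become
\begin{gather}
\frac{\rho_q}{\bar\rho}=e^{L(\eps x)},\qquad \GG=1-\eps y\,J(\eps x),\nonumber\\
1+\Das=\frac{e^{L(\eps x)}}{1-\eps y\,J(\eps x)} .
\label{master}
\end{gather}
Thus $x$, $y$ and $x+y$ are the first order values of $\rho_q/\bar\rho-1$, $\Drho$ and $\Das$. All three solve the linear growth equation, which is the correspondence found in \cite{SHDG,SHDG2}. A shell collapses at time $t$ when $\eps x$ equals the familiar threshold
\begin{equation}
\dc(t)=D(t)\,[\bar w-w_c(t)].
\label{dc}
\end{equation}
By \eqref{bang} and \eqref{reverse}, as $z\uparrow\dc$ we have
\begin{equation}
e^{L(z)}\sim\frac{C_1}{(\dc-z)^{2}},\qquad \dot A\sim-\frac{C_2}{(\dc-z)^{1/3}},
\label{crunch}
\end{equation}
with $C_1,C_2>0$.

\section{Exact fluctuations at complex amplitude.}
\label{sec:rep}

\subsection{An integral representation.}

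Convergence in $\eps$ is governed by the singularities of \eqref{master} in the complex plane. The next lemma, proved in Appendix~\ref{app:complex}, shows that a shell with non--real curvature never collapses.

\begin{lemma}\label{lem2}
(a) If $\Ima w>0$, then $A(t,w)$ exists and is nonzero for all $t>0$, and
\begin{equation}
0<\arg A<\frac{2\pi}{3},\qquad \Ima\dot A>0 .
\label{sector}
\end{equation}
If also $\arg w\leq\pi/2$, then $\arg A<\frac12\arg w$.

(b) Let $w_0<w_c(t)$ and $\omega=e^{2\pi i/3}$. As $w\to w_0$ with $\Ima w>0$,
\begin{equation}
A(t,w)\to\omega\,A\big(t-T(w_0),\,\omega w_0\big).
\label{bv}
\end{equation}
The argument of this limit lies in $(\pi/2,2\pi/3)$.
\end{lemma}

\begin{theorem}\label{th1}
For every background and time, $L$ is holomorphic on $\mathbb C\setminus[\dc,\infty)$, and
\begin{equation}
L(z)=\int_0^{1/\dc}\frac{z\,\eta(u)\,\dd u}{1-uz},\qquad \frac32<\eta(u)<2,
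\label{rep}
\end{equation}
where $\eta$ is continuous on $(0,1/\dc)$ and $\int\eta\,\dd u=1$.
\end{theorem}

\emph{Proof.} By Lemmas \ref{lem1}(b) and \ref{lem2}(a) and complex conjugation, the solution exists up to time $t$ for every $w\notin(-\infty,w_c(t)]$, with $|\arg A|<2\pi/3$. It depends holomorphically on $w$, by \eqref{bang} and analytic dependence on initial data. So $L$ is holomorphic on the cut plane, with the principal logarithm in \eqref{Ldef}.

For $\Ima z>0$ we have $\Ima w<0$, hence $0<\Ima L<2\pi$. The boundary value of $\Ima L$ at a real point $s$ is zero if $s<\dc$. For $s>\dc$ we denote it by $\pi\eta(1/s)$. By Lemma \ref{lem2}(b) it is continuous and lies in $(3\pi/2,2\pi)$. A bounded harmonic function is the Poisson integral of its boundary values, so $L$ has the same imaginary part as
\[
\int_{\dc}^\infty\eta(1/s)\left[\frac1{s-z}-\frac1s\right]\dd s .
\]
Both functions vanish at $z=0$, so they are equal. Setting $u=1/s$ gives \eqref{rep}, and $J(0)=1$ gives the normalization. $\square$

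\subsection{Universal bounds.}

The normalization of $\eta$ and its two bounds give
\begin{equation}
\frac32<\dc<2 .
\label{dcbound}
\end{equation}
Writing $L=\sum_{n\geq1}L_nz^n$, we have $L_n=\int u^{n-1}\eta\,\dd u$ and $J=\int(1-uz)^{-2}\eta\,\dd u$. Therefore, at every order and for all real $z<\dc$,
\begin{equation}
\frac32<n\,\dc^{\,n}L_n<2,\qquad \frac32<(\dc-z)J(z)<2 .
\label{Jbound}
\end{equation}

We can also eliminate $\dc$. Let $\eta_-=2$ on $(0,1/2)$ and $\eta_+=3/2$ on $(0,2/3)$, and extend $\eta_\pm$ and $\eta$ by zero. The differences $\eta-\eta_-$ and $\eta_+-\eta$ have zero integral and change sign once, from negative to positive. Hence $\int f\eta_-\leq\int f\eta\leq\int f\eta_+$ for every increasing $f$. The choice $f=x/(1-ux)$ gives, at $\eps=1$,
\begin{equation}
\left(1-\frac x2\right)^{-2}\leq\frac{\rho_q}{\bar\rho}\leq\left(1-\frac{2x}{3}\right)^{-3/2}.
\label{rhobound}
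\end{equation}
The lower bound holds for all $x<\dc$ and the upper bound for all $x<3/2$. The monotonic function $(1-ux)^{-2}$ shows in the same way that, for $x<3/2$,
\begin{equation}
J(x)\ \hbox{ lies between }\ \frac{1}{1-x/2}\ \hbox{ and }\ \frac1{1-2x/3}.
\label{Jbound2}
\end{equation}
Together with \eqref{master}, these inequalities bound the exact local density using only the linear quantities $x$ and $y$. They replace the $O(\eps)$ estimates of \cite{SHDG} by explicit bounds at finite amplitude.

The right side of \eqref{rhobound} is Bernardeau's well known approximation, which is exact in the limit of an empty open universe \cite{Bern,BCGS}. We see that it is an upper bound in every background.

The bounds \eqref{dcbound} and \eqref{rhobound} are optimal, as two limits show:
\begin{itemize}
\item {\bf Open background, $\Lambda=0$, $t\to\infty$.} Here $A/t\to\sqrt w$ for $w>0$, and $w_c\to0$. Since $\ln A$ is concave in $w$ by \eqref{rep}, its derivative converges too, so $D\to3/(2\bar w)$ and $\dc\to3/2$.
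\item {\bf Recollapsing background, $t\to T(\bar w)$.} Put $\sigma=T(\bar w)-t$ and $T_w=\dd T/\dd w$. Equations \eqref{bang} and \eqref{reverse} give $D\sim2T_w/\sigma$, while $\bar w-w_c\sim\sigma/T_w$. So $\dc\to2$.
\end{itemize}
The normalization then forces $\eta\to\eta_+$ and $\eta\to\eta_-$ in the mean, respectively, so each side of \eqref{rhobound} is approached.

\section{Convergence of the CPT and GIC series.}
\label{sec:conv}

\subsection{The mirror criterion.}

Fix an event. For real $\eps$ we have
\[
\GG=1-\frac{\eps\,r\kappa'}{1-W}\,\partial_w\ln A(t,\bar w-\eps\kappa).
\]
By Lemma \ref{lem1}(c), this starts from $1$ and is monotonic in time. So the event is regular in the model $\eps$ exactly when
\begin{equation}
\eps x<\dc\quad\hbox{and}\quad \eps y\,J(\eps x)<1 .
\label{regular}
\end{equation}
These conditions define an open set containing $\eps=0$. Let $\eps_*$ be the smallest value of $|\eps|$ for which they fail. It is finite unless $x=y=0$, in which case $\Das$ vanishes identically.

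\begin{theorem}\label{th2}
The CPT series of the density contrast has radius of convergence $\eps_*$, and it diverges for $|\eps|=\eps_*$. At $\eps=1$ it converges if and only if the event is regular both in the model and in its mirror, that is,
\begin{equation}
|x|<\dc,\qquad -\frac1{J(-x)}<y<\frac1{J(x)} .
\label{criterion}
\end{equation}
In that case its sum is the exact $\Das$, and the series of the metric, the q--scalars and all the fluctuations \eqref{fluct} also converge to their exact values.
\end{theorem}

\emph{Proof.} The main step is to exclude shell crossings at complex $\eps$. Let $f(z)=zJ(z)$. From \eqref{rep},
\begin{align}
\Ima f(z)&=\Ima z\int_0^{1/\dc}\frac{1-u^2|z|^2}{|1-uz|^4}\,\eta\,\dd u,
\label{typreal}\\
\frac{\dd f}{\dd z}&=\int_0^{1/\dc}\frac{1+uz}{(1-uz)^3}\,\eta\,\dd u .
\end{align}
In the disc $|z|<\dc$, therefore, $f$ is real only on the real diameter, and it increases along that diameter. If $x\neq0$, then $\GG=1-(y/x)f(\eps x)$. If $x=0$, then $\GG=1-\eps y$. In both cases every zero of $\GG$ with $|\eps x|<\dc$ is real, and $\GG$ is monotonic in real $\eps$ there.

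In the disc $|\eps|<\eps_*$ we have $|\eps x|<\dc$, and $\GG$ has no real zero. Hence it has no zero at all, and $\Das$ is holomorphic in this disc. The same is true of \eqref{qs} and \eqref{fluct}, which are rational in $\eps$, $A$, $\dot A$ and their $w$ derivatives, with only $A$ and $\GG$ in the denominators.

Now let $\eps_0=\pm\eps_*$ be a point where \eqref{regular} fails. If $\eps_0x<\dc$, then $\GG$ vanishes at $\eps_0$ and $\Das$ has a pole. Otherwise $\eps_0x=\dc$. Along $\eps=s\eps_0$ with $s\uparrow1$, the numerator in \eqref{master} then grows like $(1-s)^{-2}$ by \eqref{crunch}, while $\GG=O((1-s)^{-1})$ by \eqref{Jbound}. In either case $(1-s)\Das(s\eps_0)$ does not tend to zero. It would do so if the terms of the series at $\eps_0$ tended to zero. So the series diverges for all $|\eps|\geq\eps_*$.

Finally, if $\eps=\pm1$ both satisfy \eqref{regular}, then $|x|<\dc$, and monotonicity gives $\GG>0$ on $[-1,1]$. Thus $\eps_*>1$. The converse is immediate. The only further denominator in the metric is $1-k_\eps r^2$, which is nonzero for $|\eps|\leq1$ by assumption. $\square$

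\medskip
We note three consequences.
\begin{itemize}
\item {\bf A test that uses linear theory only.} By \eqref{dcbound} and \eqref{Jbound2}, the series converges in every background whenever
\begin{equation}
\tfrac23|x|+|y|<1 .
\end{equation}

\item {\bf Divergence before collapse.} Take a collapsing shell in an LTB overdensity, with $\kappa>0$ and slope $\gamma=-r\kappa'/\kappa\geq0$. It never suffers shell crossing, and the condition on its mirror is $(\gamma/3)\,xJ(-x)<1$. From \eqref{Jbound}, $xJ(-x)<1$ for $0<x\leq\dc$, while $\dc J(-\dc)>3/4$. Hence the density series converges until collapse if $\gamma\leq3$, but fails strictly earlier if $\gamma\geq4$. For $\kappa\propto e^{-r^2/r_0^2}$ these are the ranges $r^2\leq3r_0^2/2$ and $r^2\geq2r_0^2$. The top hat, which has $\gamma=0$, cannot display this effect.

\item {\bf Convergence for all times.} On a flat $\Lambda$CDM background, $|x|<\dc$ means $|\kappa|<-w_c(t)$, and $-w_c$ decreases to $-w_E$. So the series of $\rho_q$ converges forever exactly on the shells with $|\kappa|\leq3(\mu^2\lambda)^{1/3}$.
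\end{itemize}

\subsection{The 1+3 covariant variables.}

The GIC variables are the comoving gradients $\ell\,\tilde\nabla_a\ln\rho$, $\ell\,\tilde\nabla_a\Theta$ and $\ell\,\tilde\nabla_a\KK$, where $\dot\ell/\ell=\Theta/3$ \cite{EB,SHDG}. Here $\ell=a\,\GG^{1/3}$. For example, at $\eps=1$,
\begin{equation}
\ell\,\tilde\nabla_a\ln\rho=a\,\GG^{1/3}\left[J\,\tilde\nabla_ax+\frac{\tilde\nabla_a(yJ)}{\GG}\right],
\end{equation}
with $J=J(x)$. Differentiation introduces no new denominators that depend on $\eps$. Since $\GG$ has no zero in the disc $|\eps|<\eps_*$, its cube root is holomorphic there. So the GIC series also converge to their exact values whenever \eqref{criterion} holds.

\section{Resummation at all regular events.}
\label{sec:pade}

\subsection{Pad\'e approximants.}

Theorem~\ref{th2} shows that the series can fail at a regular event because of a singularity in a different spacetime. To remove this obstruction, consider
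\begin{equation}
S(x)=e^{L(x)/2},\qquad V(x)=\frac{\dot{\bar a}-\dot A(t,\bar w-x/D)}{x}.
\label{SV}
\end{equation}
Thus $S=(\rho_q/\bar\rho)^{1/2}$. The Taylor coefficients of both functions follow from \eqref{hier}. For $F=S$ or $V$, let $F_n$ and $\tilde F_n$ be the Pad\'e approximants of type $[n-1/n]$ and $[n/n]$. They match the series of $F$ through orders $2n-1$ and $2n$. The following result is proved in Appendix~\ref{app:pade}.

\begin{theorem}\label{th3}
For $F=S$ or $V$ and every $n\geq1$, the approximants $F_n$ and $\tilde F_n$ exist, and their poles are real, simple and greater than $\dc$. For every real $x<\dc$,
\begin{equation}
0\leq1-\frac{F_n(x)}{F(x)}\leq4\chi^{2n},\quad
\chi=\left|\frac{1-\sqrt{1-x/\dc}}{1+\sqrt{1-x/\dc}}\right| ,
\label{padeerr}
\end{equation}
where $\chi<1$. Moreover:

(i) $F_n(x)$ is nondecreasing in $n$, and $F_n\leq F\leq\tilde F_n$ for $x<0$;

(ii) each $x$ derivative of $F_n$ converges to that of $F$, with error $O(\chi_1^{2n})$ for any $\chi_1>\chi$;

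(iii) the smallest pole of $S_n$ decreases to $\dc$.
\end{theorem}

The first approximant, $S_1=(1-x/2)^{-1}$, gives the lower bound in \eqref{rhobound}. In an Einstein--de Sitter background $\rho_q/\bar\rho=1+x+\frac{17}{21}x^2+\cdots$, so $S=1+\frac12x+\frac{47}{168}x^2+\cdots$. Second order theory then gives, for voids of any depth,
\begin{equation}
\frac{\rho_q}{\bar\rho}\leq\tilde S_1^{\,2}=\left(\frac{84-5x}{84-47x}\right)^2,\qquad x<0 .
\end{equation}

Rampf and Hahn \cite{RH} were led by a renormalization group argument to apply Pad\'e approximants to $(a/\bar a)^{3/2}$, which is $1/S$. They observed that the roots of the $[2/1]$ and $[2/2]$ approximants lie on the collapse side, so that these do not make a void collapse. The $[n/n-1]$ and $[n/n]$ approximants of $1/S$ are $1/S_n$ and $1/\tilde S_n$. Theorem~\ref{th3} therefore proves this property for every $n$, every background curvature and every $\Lambda\geq0$.

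\subsection{Local fluctuations and decaying modes.}
\label{sec:decay}

Now allow an arbitrary bang time $\tbb(r)$. Consider a regular event whose local age $\tau=t-\tbb(r)$ is less than the lifetime of the background. This is no restriction if the background expands forever. Evaluate $\bar a$, $D$, $S$ and $V$ at time $\tau$, and put $x=D(\tau)\kappa$, so that $x<\dc(\tau)$. Since $a=A(\tau,-k)$, we have exactly
\begin{subequations}\label{recon}
\begin{align}
a&=\bar a\,S(x)^{-2/3},\qquad \dot a=\dot{\bar a}-xV(x),\\
a'&=D\kappa'\,\partial_xa-\tbb'\,\dot a,\\
\dot a'&=D\kappa'\,\partial_x\dot a-\tbb'\,(\lambda a-\mu/a^2).
\end{align}
\end{subequations}
The metric \eqref{metric}, the q--scalars \eqref{qs} and the fluctuations \eqref{fluct} are smooth functions of $a,\dot a,a',\dot a'$ wherever $a>0$ and $\GG>0$. Replace $S$ and $V$ by $S_n$ and $V_n$ in \eqref{recon}. By Theorem~\ref{th3}, \emph{the resulting metric, q--scalars and exact fluctuations converge geometrically to their exact values at the event.} No condition on the mirror or on the size of the fluctuations is needed. The decaying mode enters through the exact shift $t\to\tau$ and is not expanded.

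\section{Summary and conclusions.}
\label{sec:sum}

We have extended the linear correspondence between exact fluctuations and cosmological perturbations to a statement about the sum of all orders. Table~\ref{tab} lists the exact growing mode quantities in terms of the linear perturbations $x$ and $y$. The density series converges precisely where the model and its mirror are both regular. Its Pad\'e resummation converges wherever the model itself is regular. In these spacetimes, then, the perturbative coefficients determine the exact evolution constructively, up to the first physical singularity on each worldline.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Quantity & Linear order & All orders\\
\hline\hline
$\rho_q/\bar\rho-1$ & $x$ & $e^{L(x)}-1$\\
$\Drho$ & $y$ & $1/\GG-1$\\
$\Das$ & $x+y$ & $e^{L(x)}/\GG-1$\\
$\Theta_q-\bar\Theta$ & $-\dot x$ & $-\dot L$\\
$\DDth$ & $-\dot y$ & $\dot\GG/\GG$\\
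\hline
\end{tabular}
\caption{All--orders dictionary for growing modes. Here $\GG=1-yJ(x)$, the function $L$ is given by \eqref{rep}, and dots are total derivatives along the dust flow.}
\label{tab}
\end{table}

These results have definite limits. A radius of convergence depends on the gauge and on the expansion parameter. Theorem~\ref{th2} refers to fixed proper time on a fixed dust worldline and to the family \eqref{family}, in which the early density contrast is linear in $\eps$. It does not cover expansions at a fixed Eulerian position, or a Taylor expansion of the decaying mode. Our proofs also rely on each shell obeying its own Friedmann equation. They therefore carry over to Newtonian spherical Lagrangian theory with any profile, but we make no claim about generic initial data or fluids with pressure.

\appendix

\section{Real solutions of the Friedmann equation.}
\label{app:real}

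Here we prove Lemma~\ref{lem1}.

(a) Near the bang, the quadrature of \eqref{Aeq} is $t=A^{3/2}h(wA,A^3)$, where
\[
h(p_1,p_2)=\int_0^1\frac{\sqrt s\,\dd s}{\sqrt{2\mu+p_1s+\lambda p_2s^3}}
\]
is holomorphic near the origin. Substituting $A=t^{2/3}g$ gives
\[
g^{3/2}\,h(wt^{2/3}g,\;t^2g^3)=1 .
\]
The implicit function theorem yields a holomorphic $g$. The expansion $h=\frac23(2\mu)^{-1/2}[1-3p_1/(20\mu)+\cdots]$ then gives \eqref{bang}. For later times, and for real or complex $w$, we define $A$ by the second order equation in \eqref{Aeq}, which preserves the first order one.

(b) The infimum of $2\mu/A+\lambda A^2$ over $A>0$ is $-w_E$. So a simple turning point $A_m$ exists exactly when $w<w_E$. It satisfies $w=-2\mu/A_m-\lambda A_m^2$ with $\lambda A_m^3<\mu$, and is analytic in $w$ with positive derivative. Time reversal about the turning point gives \eqref{reverse}. Putting $A=sA_m$ we find
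\begin{equation}
T=2\int_0^1\frac{\sqrt s\,\dd s}{\sqrt{(1-s)\left[2\mu/A_m^3-\lambda s(1+s)\right]}} .
\end{equation}
This is analytic in $A_m$ with positive derivative, and tends to zero as $A_m\to0$. It diverges as $\lambda A_m^3\to\mu$, or as $A_m\to\infty$ if $\lambda=0$.

(c) The function $b=\partial_wA$ obeys $\ddot b=(2\mu/A^3+\lambda)b$. Hence
\begin{equation}
\frac{\dd}{\dd t}\left[A^2\frac{\dd}{\dd t}\frac bA\right]=\frac{3\mu b}{A^2}.
\end{equation}
By \eqref{bang}, both $b/A$ and the bracket vanish at $t=0$ and are positive for small $t$. As long as $b>0$, the bracket increases and so does $b/A$. Thus $b$ cannot return to zero, and the claim follows. $\square$

\section{The Friedmann equation with complex curvature.}
\label{app:complex}

\subsection{Proof of Lemma \ref{lem2}(a).}

Write $w=|w|e^{i\alpha}$ with $0<\alpha<\pi$, and put $A=|A|e^{i\phi}$, $v=\dot A$ and $H=v/A$. Then $\dot\phi=\Ima H$, and \eqref{Aeq} gives
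\begin{align}
\Ima\dot v&=\frac{\mu\sin2\phi}{|A|^2}+\lambda|A|\sin\phi,
\label{B1}\\
\Rea(v^2)&=\frac{2\mu\cos\phi}{|A|}+|w|\cos\alpha+\lambda|A|^2\cos2\phi,
\label{B2}\\
\Ima(H^2)&=-\frac{2\mu\sin3\phi}{|A|^3}+\frac{|w|\sin(\alpha-2\phi)}{|A|^2}.
\label{B3}
\end{align}
By \eqref{bang}, for small $t$ the angle $\phi$ is small and positive, and $v$ lies in the open first quadrant.

As long as $\Ima v>0$, the quantity $\Ima A$ increases, so $A$ stays away from zero. The first equation in \eqref{Aeq} then gives $|v|\leq C(1+|A|)$ away from $t=0$, which excludes blow--up in finite time. In each case below, therefore, the solution still exists at the first time $t_1$ at which one of the stated inequalities could fail. At that time $\Ima A>0$, so $\phi>0$.

\emph{Case $\alpha\leq\pi/2$.} We claim that $\phi<\alpha/2$, $\Rea v>0$ and $\Ima v>0$ for all $t>0$. On $(0,t_1]$ we have $0<\phi\leq\pi/4$. So \eqref{B1} is positive, and $\Ima v(t_1)>0$. Also \eqref{B2} is positive, which rules out $\Rea v(t_1)=0$. The remaining possibility is $\phi(t_1)=\alpha/2$ with $\dot\phi\geq0$. Since $\arg H\in(-\pi/4,\pi/2)$ and $\Ima H\geq0$, this requires $\Ima(H^2)\geq0$. But \eqref{B3} equals $-2\mu\sin(3\alpha/2)/|A|^3<0$, a contradiction.

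\emph{Case $\alpha>\pi/2$.} We claim that $\phi<2\pi/3$ and $\Ima v>0$ for all $t>0$. Suppose first that $\Ima v(t_1)=0$. Then $\Ima\dot v(t_1)\leq0$, and \eqref{B1} forces $\pi/2\leq\phi\leq2\pi/3$. No term on the right of \eqref{B2} is then positive, and the second is negative. This is impossible for real $v$.

The remaining possibility is $\phi(t_1)=2\pi/3$ with $\Ima v>0$ and $\dot\phi\geq0$. Since $\arg H\in(-2\pi/3,\pi/3)$ and $\Ima H\geq0$, we again need $\Ima(H^2)\geq0$. But \eqref{B3} equals $|w|\sin(\alpha-4\pi/3)/|A|^2<0$, a contradiction. $\square$

\subsection{Proof of Lemma \ref{lem2}(b).}

Choose $\tau_0<T_0\equiv T(w_0)$ so small that
\[
B(\tau,w)=\tau^{2/3}g(w\tau^{2/3},\tau^2)
\]
is holomorphic and nonzero for $0<|\tau|<\tau_0$, $-\pi/2<\arg\tau<3\pi/2$ and $|w|<2|w_0|$. By analytic continuation it solves \eqref{Aeq} in the variable $\tau$. Put $t_\pm=T_0\pm\tau_0/2$, and extend $T$ holomorphically to a neighborhood of $w_0$.

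For real $w$ near $w_0$, Eq.~\eqref{reverse} gives
\begin{equation}
A(t,w)=B(T(w)-t,w)
\label{match}
\end{equation}
for $t$ near $t_-$. Both sides are holomorphic in $w$, so this also holds for complex $w$ near $w_0$. If $\Ima w>0$, then $\Ima T(w)>0$, because $T$ is real on the real axis and has positive derivative. As $t$ runs over $[t_-,t_+]$, the point $\tau=T(w)-t$ therefore passes above the origin. By uniqueness of solutions, \eqref{match} holds on this whole interval.

Take $T_0<t\leq t_+$ and put $\sigma=t-T_0$. As $w\to w_0$ we have $\tau\to e^{i\pi}\sigma$ and $\tau^{2/3}\to\omega\sigma^{2/3}$. Hence
\[
A(t,w)\to\omega\sigma^{2/3}g(\omega w_0\sigma^{2/3},\sigma^2)=\omega A(\sigma,\omega w_0),
\]
and the time derivatives converge as well.

Since $\omega^3=1$, the limit solves the same second order equation as $A$. Since $w_0<0$, we have $\omega w_0=|w_0|e^{-i\pi/3}$. By the complex conjugate of part (a), $A(\sigma,\omega w_0)$ exists and is nonzero for all $\sigma>0$, with argument in $(-\pi/6,0)$. Continuous dependence on the data at $t_+$ now extends \eqref{bv} to all $t>T_0$. The argument of the limit lies in $(\pi/2,2\pi/3)$. $\square$

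\section{Estimates for the Pad\'e approximants.}
\label{app:pade}

We first show that $S$ and $V$ are Stieltjes functions. Theorem~\ref{th3} then follows by the classical argument of Markov \cite{Szego,BGM}, which we include to obtain the constants.

\subsection{The Stieltjes property.}

Let $\Phi$ be holomorphic on $\mathbb C\setminus[\dc,\infty)$ and real on $(-\infty,\dc)$, with $\Ima\Phi\geq0$ in the upper half plane. Nevanlinna's representation theorem \cite{Don} states that
\[
\Phi(z)-\Phi(0)=cz+z\int_{[\dc,\infty)}\frac{\dd\nu(s)}{s(s-z)},
\]
with $c\geq0$, $\nu\geq0$ and $\int s^{-2}\dd\nu<\infty$. With $u=1/s$, the quotient $[\Phi(z)-\Phi(0)]/z$ therefore has the form
\begin{equation}
F(z)=\int_{[0,1/\dc]}\frac{\dd m(u)}{1-uz},
\label{markov}
\end{equation}
where $m$ is a finite positive measure.

By \eqref{sector}, this applies to $\Phi=-\dot A(t,\bar w-z/D)$, so $V$ has the form \eqref{markov}. It also applies to $\Phi=S$, because $0<\Ima L/2<\pi$. This gives $S=1+z\int\dd m_1/(1-uz)$. Since $S>0$ on the negative axis, letting $z\to-\infty$ shows that $\int\dd m_1/u\leq1$. Hence $S$ has the form \eqref{markov}, with $\dd m=\dd m_1/u$ plus an atom of weight $1-\int\dd m_1/u$ at $u=0$.

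Neither function is rational: $S$ has non--real boundary values on the cut, and $V$ has the fractional singularity \eqref{crunch}. So both measures have infinite support.

\subsection{Proof of Theorem \ref{th3}.}

Let $p_n$ be the orthogonal polynomial of degree $n$ for $m$. Its zeros $u_j$ are simple, lie in $(0,1/\dc)$ and interlace with those of $p_{n+1}$. They are the nodes of the Gauss rule, which has positive weights $m_j$ and is exact for polynomials of degree at most $2n-1$ \cite{Szego}. Consequently
\[
F_n(x)=\sum_{j=1}^n\frac{m_j}{1-u_jx},
\]
and its poles are as stated.

At $x=0$ the estimates are trivial, so let $x<\dc$ with $x\neq0$. Put $P(u)=p_n(u)/p_n(1/x)$. The function $(1-P^2)/(1-ux)$ is a polynomial in $u$ of degree $2n-1$, so the Gauss rule integrates it exactly. This gives the first equality in
\begin{equation}
F-F_n=\int\frac{P^2\,\dd m}{1-ux}=\min_Q\int\frac{Q^2\,\dd m}{1-ux}.
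\label{minimum}
\end{equation}
The minimum is over real polynomials of degree at most $n$ with $Q(1/x)=1$. For the second equality, write $Q=P+(1-ux)R$ with $\deg R<n$. The cross term vanishes by orthogonality, and the remaining term is nonnegative.

Thus $F-F_n$ is nonnegative and nonincreasing in $n$. Now choose $Q={\sf T}_n(2\dc u-1)/{\sf T}_n(\zeta)$, where ${\sf T}_n$ is the Chebyshev polynomial and $\zeta=2\dc/x-1$. Since $|\zeta|+\sqrt{\zeta^2-1}=1/\chi$, we have $|{\sf T}_n(\zeta)|\geq\chi^{-n}/2$. Hence $|Q|\leq2\chi^n$ on $[0,1/\dc]$, which proves \eqref{padeerr}.

The function $F^{(1)}=[F-F(0)]/x$ has the form \eqref{markov} with measure $u\,\dd m$, and $\tilde F_n=F(0)+xF^{(1)}_n$. So the poles of $\tilde F_n$ are as stated, and $F-\tilde F_n=x\,(F^{(1)}-F^{(1)}_n)$ has the sign of $x$. This completes (i).

For (ii), the error in the $j$th derivative is the error of the Gauss rule for the function $\partial_x^j(1-ux)^{-1}$. Since the weights are positive, it is at most $2F(0)$ times the uniform distance on $[0,1/\dc]$ from this function to the polynomials of degree $2n-1$. The function is holomorphic in $u$ inside the ellipse through $1/x$ with foci $0$ and $1/\dc$. By Bernstein's approximation theorem \cite{Tref}, the distance is $O(\chi_1^{2n})$ for every $\chi_1>\chi$.

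For (iii), interlacing shows that the largest node increases to a limit $u_\infty\leq1/\dc$. Exactness of the Gauss rules gives $\int u^j\dd m\leq S(0)\,u_\infty^j$ for every $j$. So $S$ is holomorphic for $|z|<1/u_\infty$. Since $S$ is unbounded at $\dc$ by \eqref{crunch}, we conclude that $u_\infty=1/\dc$. $\square$

\end{document}
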